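\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\tep}{\tilde{\varepsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}

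\begin{document}

\title[Allen--Cahn limit-interfaces with Neumann boundary condition]{A short proof of the integrality of Allen--Cahn limit-interfaces with Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Parise and Sarnataro that Neumann solutions of the Allen--Cahn equation with bounded energy concentrate on a free boundary varifold whose multiplicity is an integer, also on the boundary. The theorem is obtained in full generality: locally, on a Riemannian manifold, with a Lagrange multiplier, and without convexity or stability. The discrepancy is bounded by one maximum principle argument, no density ratio of the solutions is estimated at the boundary, and the multiplicity is found by counting zeros on a line. The interior theory of Hutchinson and Tonegawa is not assumed; it is recovered by the same argument.
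\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Let $\Omega$ be a smooth domain in a Riemannian manifold of dimension $n\geq 2$, with outward unit normal $\nu$, and let $W$ be a double-well potential vanishing at $\pm1$. Critical points of the \emph{Allen--Cahn energy}
\[ E_\ep(u):=\int_\Omega \frac{\ep|\nabla u|^2}{2}+\frac{W(u)}{\ep}, \]
possibly under a constraint on $\int_\Omega u$, solve
\begin{equation}
\label{E:AC}
-\ep\Delta u+\frac{W'(u)}{\ep}=\lambda \quad\text{in $\Omega$},\qquad \frac{\partial u}{\partial\nu}=0\quad\text{on $\partial\Omega$},
\end{equation}
for a constant $\lambda$. As $\ep\to0$, their energy concentrates on a generalized hypersurface, the \emph{limit-interface}.

For minimizers this limit was identified by Modica \cite{Modica87}. For arbitrary solutions with bounded energy, Hutchinson and Tonegawa \cite{HT} showed that it is an integral varifold in the interior; see Guaraco \cite{Guaraco} for manifolds. Tonegawa \cite{Tonegawa03} studied the boundary of convex Euclidean domains. The examples of Malchiodi, Ni and Wei \cite{MNW,MW} show that a positive amount of energy can accumulate on $\partial\Omega$. The general result is due to Li, Parise and Sarnataro \cite[Theorem 3.3]{LPS}: on any smooth domain, the limit-interface is integral up to the boundary and has free boundary in $\partial\Omega$.

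The proof in \cite{LPS} rests on a boundary monotonicity formula whose error term is the discrepancy $\xi=\frac\ep2|\nabla u|^2-\frac1\ep W(u)$. This error is controlled by the bound $\xi\leq\ep^{-4/5}$ at small scales and by a covering argument at larger ones. Integrality is then obtained by adapting the sheet separation, stacking and exponential decay arguments of \cite[Section 5]{HT}. De Rosa and Pigati \cite{DRP}, working with anisotropic energies on closed manifolds, recently proved integrality by slicing along normal lines, for solutions that are stable or have bounded index. Following them, Li, Parise and Sarnataro gave a much shorter proof of their theorem for \emph{stable} solutions in an appendix to \cite{LPS26}, and noted that it depends heavily on stability.

The purpose of this paper is to give a short proof for all solutions (Theorem \ref{T:main}). We use only linear elliptic estimates and the four classical facts listed in Section \ref{SS:measures}. No result about the Allen--Cahn equation is assumed. There are three simplifications, which we now describe together with their sources.

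The first is the estimate
\[ \xi\leq \frac{C}{\dist(\cdot,\partial\Omega)+\sqrt\ep} \]
of Proposition \ref{P:xi}. It contains the interior bound $\xi\leq C$ of \cite{HT} and improves the boundary bound of \cite{LPS}. We apply the maximum principle to Modica's function \cite{Modica85}, corrected by a concave function of $u$ as in \cite{HT,MT,Kagaya}. The distance to a non-convex boundary is used in such arguments in \cite{Kagaya,LPS}. Here it is placed, together with the cutoff, in the denominator of the coefficient of the correction, so that a single barrier handles both the boundary and the localization.

The second is that no boundary monotonicity formula is needed at the diffuse level. The part of the limit measure carried by $\partial\Omega$ has positive density almost everywhere simply because $\partial\Omega$ is a hypersurface. Moreover, the limit of the stress-energy tensors, extended by zero, has a measure as its divergence; this comes from the boundary energy bound of \cite{MT,KT,LPS}. We can therefore deduce the vanishing of the discrepancy from monotonicity, as in \cite{Ilmanen,HT}, but do so in the limit and at a generic point, where the boundary plays no role. Arguing on the limit tensor is in the spirit of Ambrosio and Soner \cite{AS}; see also \cite{DFWW} for planar systems with Neumann condition. The positive part of $\xi$ is removed with a truncation estimate in the manner of Chen \cite{Chen} and R\"oger and Sch\"atzle \cite{RS}.

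The third concerns integrality. As in \cite{DRP}, which is the closest earlier work for this step, we blow up and restrict the solutions to lines normal to the tangent plane. On most lines the energy is nearly an integer multiple of that of one layer. The difficulty is that this integer could oscillate from line to line, with a non-integer average. We exclude this by Allard's strong constancy lemma \cite{Allard86} (see also \cite{DDG}), which requires only the first variation. Allard devised the lemma for his own integrality theorem, and Lin \cite{Lin} applied it to the energy of slices of harmonic maps. The horizontal part of the stress-energy tensor is also used to obtain compactness for stable solutions in \cite{LLWWWW}. At a boundary point the lines end on $\partial\Omega$, and the Neumann condition prevents a partial layer there.

Section \ref{S:prelim} fixes notation, and Section \ref{S:main} contains the assumptions and the statement of the theorem. The estimates at fixed $\ep$ are proved in Section \ref{S:estimates}. Rectifiability is proved in Section \ref{S:rectifiable} and integrality in Section \ref{S:integrality}.

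\section{Notations and preliminaries}
\label{S:prelim}

\subsection{Ambient space and boundary}

Let $(\widetilde M,g)$ be a smooth complete Riemannian manifold of dimension $n\geq2$, let $\Omega\subset\widetilde M$ be a domain with smooth boundary, and let $U\subset\widetilde M$ be open and bounded. Geodesic balls are denoted by $B_r(x)$, and $\mathfrak X_c(U)$ is the space of smooth vector fields with compact support in $U$. Unless a measure is indicated, we integrate with respect to the volume $dv_g$ on $\Omega$ and with respect to $\Hcal^{n-1}$ on $\partial\Omega$. We fix a smooth function $d$ on $\overline\Omega$ which is positive in $\Omega$ and equals $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$.

\subsection{Measures and varifolds}
\label{SS:measures}

For a Radon measure $\mu$ on $U$ we write $\mu(\phi)=\int\phi\,d\mu$ and
\[ \Theta_*(\mu,x):=\liminf_{r\to0}\frac{\mu(B_r(x))}{\omega_{n-1}r^{n-1}}, \]
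where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. All varifolds are $(n-1)$-dimensional; see \cite{Allard72,Simon}. A varifold $V$ in $U$ has weight $\|V\|$ and first variation $\delta V(X)=\int\langle\nabla X,S\rangle\,dV(x,S)$. If $\delta V$ is a vector-valued Radon measure, we write its singular part with respect to $\|V\|$ as $\eta\,\sigma_V$, with $\sigma_V\geq0$ and $|\eta|=1$. We say that $V$ has \emph{free boundary} in $\partial\Omega\cap U$ if
\[ \delta V(X)=-\int X\cdot H^T\,d\|V\| \qquad\text{for all $X\in\mathfrak X_c(U)$ tangent to $\partial\Omega$}, \]
for some $H^T\in L^1_{loc}(\|V\|)$ which is tangent to $\partial\Omega$ at $\|V\|$-a.e.\ point of $\partial\Omega$.

We shall use the following facts.
\begin{itemize}
\item[(F1)] (Differentiation, \cite[2.8--2.10]{Federer}.) For Radon measures $\mu,\sigma$ on $U$, the limit $D_\mu\sigma(x)=\lim_{r\to0}\sigma(B_r(x))/\mu(B_r(x))$ exists and is finite $\mu$-a.e., and it is the density of the absolutely continuous part of $\sigma$. A $\mu$-null set on which $\Theta_*(\mu,\cdot)>0$ is $\Hcal^{n-1}$-null.
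\item[(F2)] (Allard's rectifiability theorem, \cite[5.5 and 3.5]{Allard72}, applied after a local isometric embedding.) If $\delta V$ is a Radon measure and $\Theta_*(\|V\|,\cdot)>0$ holds $\|V\|$-a.e., then $V$ is rectifiable. In particular, at $\|V\|$-a.e.\ $x$ the blow-ups of $V$ converge to a hyperplane with constant multiplicity $\Theta(x)\in(0,\infty)$.
\item[(F3)] (Functions of bounded variation, \cite[Chapter 3]{AFP}.) Besides the compactness and trace theorems, we use the theorems of De Giorgi and Federer. Let $u\in BV$ take the values $\pm1$, and let $M=\partial^*\{u=1\}$ have outward normal $\nu_M$. Then $Du=-2\nu_M\Hcal^{n-1}\mres M$. At each point of $M$, the set $\{u=1\}$ blows up to a half-space and $\Hcal^{n-1}\mres M$ to the area measure of its boundary. At $\Hcal^{n-1}$-a.e.\ other point, $u$ blows up in $L^1_{loc}$ to a constant.
\item[(F4)] (Calder\'on--Zygmund, \cite[Chapter II]{Stein}.) If $\Gamma$ is the fundamental solution of the Laplacian on $\R^m$, then $|\{|\nabla^2(\Gamma*f)|>s\}|\leq C(m)s^{-1}\|f\|_{L^1}$ for $f\in C_c^\infty(\R^m)$ and $s>0$. For $m=1$ this is Chebyshev's inequality.
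\end{itemize}

\subsection{Double-well potential}

As in \cite{LPS}, the potential $W\geq0$ is smooth, $W(\pm1)=W'(\pm1)=0$, the only local maximum of $W$ is a non-degenerate one at $\gamma\in(-1,1)$, and $W''(s)\geq\kappa$ for $|s|\geq\alpha$, where $\alpha,\kappa\in(0,1)$. Thus $W$ vanishes only at $\pm1$, and
\begin{align}
(s-\gamma)W'(s)&\leq0 &&\text{for $|s|\leq1$},\label{E:W1}\\
(s-\sgn s)W'(s)&\geq\max\{W(s),\kappa(|s|-1)^2\} &&\text{for $|s|\geq\alpha$},\label{E:W2}\\
W'(s)^2+(|s|-1)^2&\leq CW(s) &&\text{on bounded intervals}.\label{E:W3}
\end{align}
For $b\in[0,1)$ we set $h_b:=\int_{-1+b}^{1-b}\sqrt{2W(s)}\,ds$. The energy of one layer is $h_0$.

\subsection{Constants and cutoffs}

Constants $C$ may depend on the data of Section \ref{SS:assumptions} and on the compact subset of $U$ under consideration, but not on $i$ or $\ep$.

For each compact $K\subset U$ there is $\zeta\in C_c^\infty(U)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $K$, and $\partial_\nu\zeta=0$ on $\partial\Omega$. Indeed, take a cutoff $\zeta_0$ equal to $1$ near $K$ and interpolate, in a thin collar of $\partial\Omega$, between $\zeta_0$ and its composition with the nearest point projection. We call $\zeta$ a \emph{Neumann cutoff} for $K$. We also fix a smooth non-increasing $\varphi:\R\to[0,1]$ with $\varphi=1$ on $(-\infty,\frac12]$ and $\varphi=0$ on $[\frac34,\infty)$.

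\section{Assumptions and main result}
\label{S:main}

\subsection{Assumptions}
\label{SS:assumptions}

Let $\ep_i\in(0,1)$ tend to $0$, and let $u_i\in C^\infty(\overline\Omega\cap U)$ solve \eqref{E:AC} in $U$ with parameters $\ep_i,\lambda_i$. The energy density, the discrepancy and the stress-energy tensor are
\[ e_i:=\frac{\ep_i|\nabla u_i|^2}{2}+\frac{W(u_i)}{\ep_i},\qquad \xi_i:=\frac{\ep_i|\nabla u_i|^2}{2}-\frac{W(u_i)}{\ep_i}, \]
\[ T_i:=e_i\,\Id-\ep_i\nabla u_i\otimes\nabla u_i. \]
We assume that
\[ |\lambda_i|\leq\Lambda_0,\qquad |u_i|\leq C_0,\qquad \int_{\Omega\cap U}e_i\leq E_0. \]
With $\bn_i:=\nabla u_i/|\nabla u_i|$, the associated measures and varifolds in $U$ are
\[ \mu_i:=\frac{e_i}{h_0}\,dv_g\mres(\Omega\cap U),\qquad V_i(\phi):=\int_{\{\nabla u_i\neq0\}}\phi(x,\Id-\bn_i\otimes\bn_i)\,d\mu_i. \]

\subsection{Boundary behavior}

By \eqref{E:AC}, the tensor $T_i-\lambda_iu_i\Id$ is divergence free in $\Omega\cap U$, and $T_i\nu=e_i\nu$ on $\partial\Omega\cap U$. This gives the Pohozaev identity
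\begin{equation}
\label{E:Pohozaev}
\int_\Omega\langle T_i,\nabla X\rangle=\lambda_i\int_\Omega u_i\Div X+\int_{\partial\Omega}(e_i-\lambda_iu_i)\,X\cdot\nu,\qquad X\in\mathfrak X_c(U).
\end{equation}

\begin{lemma}[Compactness]
\label{L:compact}
Along a subsequence, $\lambda_i\to\lambda$, $\mu_i\to\mu$, $V_i\to V$, and
\begin{itemize}
\item $u_i\to u\in BV(\Omega\cap U;\{\pm1\})$ a.e.\ and in $L^1$;
\item $u_i|_{\partial\Omega\cap U}\to\tilde u\in BV_{loc}(\partial\Omega\cap U;\{\pm1\})$ a.e.\ and in $L^1_{loc}$.
\end{itemize}
The set $M:=\partial^*\{u=1\}\subset\Omega\cap U$ satisfies $\Hcal^{n-1}\mres M\leq\mu$. Moreover, $h_0^{-1}\int_\Omega\langle T_i,\nabla X\rangle\to\int X\cdot d\tau$ for all $X\in\mathfrak X_c(U)$, where
\begin{equation}
\label{E:tau}
\tau=\frac{2\lambda}{h_0}\,\nu_M\,\Hcal^{n-1}\mres M+\nu\,(\beta+\beta')
\end{equation}
and $\beta,\beta'$ are Radon measures on $\partial\Omega\cap U$ with $\beta\geq0$ and $|\beta'|\leq C\mu$.
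\end{lemma}

\begin{proof}
The first three limits exist by the assumed bounds. In \eqref{E:Pohozaev}, take $X$ with $X\cdot\nu\geq0$ on $\partial\Omega$ and $X\cdot\nu=1$ on a given compact subset of $\partial\Omega\cap U$. This shows that the measures $h_0^{-1}e_i\,\Hcal^{n-1}\mres\partial\Omega$ are locally bounded, so we may assume that they converge to some $\beta\geq0$.

The function $\Phi(s):=-1+\frac{2}{h_0}\int_{-1}^s\sqrt{2W}$ is strictly increasing and fixes $\pm1$, and $|\nabla\Phi(u_i)|\leq2e_i/h_0$. Hence $\Phi(u_i)$ is bounded in $BV(\Omega\cap U)$ and in $BV_{loc}(\partial\Omega\cap U)$, and a subsequence converges a.e.\ to functions $u$ and $\tilde u$ in these spaces. Since $W(u_i)\to0$ in $L^1_{loc}$ of both sets, these functions take the values $\pm1$ and are also the limits of $u_i$. Dominated convergence gives the convergence in $L^1$ and $L^1_{loc}$.

We may assume that $\nabla\Phi(u_i)\,dv_g\mres\Omega$ converges to a vector measure $J$ on $U$, with $|J|\leq2\mu$. The divergence theorem gives $\int X\cdot dJ=-\int_\Omega u\Div X+\int_{\partial\Omega}\tilde u\,X\cdot\nu$, that is,
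\[ J=-2\nu_M\Hcal^{n-1}\mres M+(\tilde u-\Tr u)\,\nu\,\Hcal^{n-1}\mres\partial\Omega, \]
where $\Tr u$ is the trace of $u$. The two terms are mutually singular, so each has variation at most $2\mu$. Passing to the limit in \eqref{E:Pohozaev} yields $\tau=-\lambda h_0^{-1}J+\nu\beta$, which is \eqref{E:tau}.
\end{proof}

\subsection{Main result}

\begin{theorem}[Li--Parise--Sarnataro]
\label{T:main}
Under the assumptions of Section \ref{SS:assumptions}, there is a subsequence along which the limits $\lambda,u,\tilde u,V$ of Lemma \ref{L:compact} exist, and the following hold.
\begin{itemize}
\item[(1)] (Equipartition) For every $\phi\in C_c(U)$,
\[ \frac12\|V\|(\phi)=\lim_{i\to\infty}\frac1{h_0}\int_\Omega\frac{\ep_i|\nabla u_i|^2}{2}\phi=\lim_{i\to\infty}\frac1{h_0}\int_\Omega\frac{W(u_i)}{\ep_i}\phi. \]
\item[(2)] (Uniform convergence) We have $M\subset\spt\|V\|\cap\Omega$, and $u_i\to\pm1$ locally uniformly on $(\Omega\cap U)\setminus\spt\|V\|$. For every $b\in(0,1)$, the sets $\{|u_i|\leq1-b\}$ converge to $\spt\|V\|$ in the Hausdorff sense, locally in $\Omega\cap U$.
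\item[(3)] (Integrality) $V$ is an integral varifold in $U$, including its part on $\partial\Omega$. Its density $\Theta$ is odd $\Hcal^{n-1}$-a.e.\ on $M$ and even $\Hcal^{n-1}$-a.e.\ on $(\spt\|V\|\cap\Omega)\setminus M$.
\item[(4)] (First variation) $V$ has locally bounded first variation and has free boundary in $\partial\Omega\cap U$, with
\[ H^T=-\frac{2\lambda}{h_0\Theta}\,\nu_M\quad\text{on $M$},\qquad H^T=0\quad\text{on $\spt\|V\|\setminus M$}. \]
Furthermore, $\spt\sigma_V\subset\partial\Omega\cap U$, and $\eta=\nu$ holds $\sigma_V$-a.e.
\end{itemize}
\end{theorem}

\begin{remark}
In the December 2023 arXiv version of \cite{LPS}, $H^T$ is printed with the opposite sign, which corresponds to the normal pointing into $\{u=1\}$. For the outward normal the sign is as above. For example, if $\{u=1\}$ is a Euclidean ball of radius $R$ and $\Theta=1$, then $2\lambda=(n-1)h_0/R>0$ and the mean curvature vector points inward.
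\end{remark}

\begin{remark}
In \cite{LPS} there are also global bounds on the geometry of $\widetilde M$ and $\partial\Omega$, and $\partial U$ is Lipschitz. We do not need these hypotheses, since we work on compact subsets of $U$.
\end{remark}

\section{Monotonicity inequality and discrepancy estimates}
\label{S:estimates}

In this section we consider a single solution and omit the index $i$.

\subsection{Monotonicity inequality}

Let $x$ lie in a compact subset of $U$ and let $r=\dist(x,\cdot)$. For small $\rho>0$, put $\varphi_\rho:=\varphi(r/\rho)$ and $X_\rho:=\varphi_\rho\,r\nabla r$. The ball $B_\rho(x)$ is allowed to meet $\partial\Omega$. We have
\[ \nabla X_\rho=\varphi_\rho\,(\Id+O(\rho))-\rho\,(\partial_\rho\varphi_\rho)\,\nabla r\otimes\nabla r,\qquad \partial_\rho\varphi_\rho\geq0. \]
The tensor $T$ has trace $(n-1)e-\xi$ and satisfies $-e\,\Id\leq T\leq e\,\Id$. Therefore $m(\rho):=h_0^{-1}\int_\Omega\varphi_\rho e$ satisfies
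\begin{equation}
\label{E:mono}
\rho\,m'(\rho)\geq(n-1-C\rho)\,m(\rho)-\frac1{h_0}\int_\Omega\varphi_\rho\,\xi-\frac1{h_0}\int_\Omega\langle T,\nabla X_\rho\rangle.
\end{equation}

\subsection{Auxiliary estimates}

\begin{lemma}[Pointwise estimates]
\label{L:apriori}
On each compact set $K\subset\overline\Omega\cap U$,
\[ |u|\leq1+C\ep\qquad\text{and}\qquad\ep|\nabla u|+\ep^2|\Hess u|\leq C. \]
\end{lemma}

\begin{proof}
The second bound follows from $|u|\leq C_0$ by the $W^{2,p}$ and Schauder estimates, in the interior and for the Neumann problem \cite{ADN}, on balls of radius comparable to $\ep$.

For the first, let $\zeta$ be a Neumann cutoff for $K$, and suppose that $f=u-C_0(1-\zeta)$ exceeds $1$ somewhere. Then $f$ attains its maximum at a point $x_0$ with $\zeta(x_0)>0$ and $u(x_0)>1$. Since $\partial_\nu f=0$, we have $\nabla f(x_0)=0$ and hence $\Hess f(x_0)\leq0$, even if $x_0\in\partial\Omega$. By \eqref{E:W2},
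\[ \kappa(u(x_0)-1)\leq W'(u(x_0))=\ep^2\Delta u(x_0)+\ep\lambda\leq C\ep. \]
Thus $u=f\leq u(x_0)\leq1+C\ep$ on $K$. The lower bound is symmetric.
\end{proof}

\begin{lemma}[Energy near the wells]
\label{L:tail}
There is a constant $c_1$, depending only on $W$ and $C_0$ and not on the metric, such that for $0<b<1-\alpha$ and $0\leq\phi\in C_c^1(U)$,
\[ \int_{\{|u|>1-b\}}\phi\,e\leq c_1b\int_\Omega\phi\,e+c_1\sqrt\ep\int_\Omega(|\lambda|\phi+|\nabla\phi|)(1+e). \]
\end{lemma}

\begin{proof}
Define a Lipschitz function by $\vartheta(s)=s-\sgn s$ for $|s|>1-b$ and $\vartheta(s)=-bs/(1-b)$ for $|s|\leq1-b$. Testing \eqref{E:AC} with $\phi\,\vartheta(u)$ gives
\[ \int_\Omega\phi\Big(\ep\vartheta'(u)|\nabla u|^2+\frac{\vartheta(u)W'(u)}{\ep}\Big)=\int_\Omega\vartheta(u)\big(\lambda\phi-\ep\nabla u\cdot\nabla\phi\big). \]
Where $|u|>1-b$, the bracket on the left is at least $e$, by \eqref{E:W2}. Elsewhere it is at least $-Cbe$. Indeed, $\vartheta'\geq-b/\alpha$, while $\vartheta W'\geq0$ for $\alpha\leq|s|\leq1-b$ and $|\vartheta W'|\leq CbW$ for $|s|\leq\alpha$. On the right, use $|\vartheta|\leq C\sqrt W$, which follows from \eqref{E:W3}, together with $\sqrt{W(u)}\leq\sqrt\ep\,(1+e)$ and $\sqrt{W(u)}\,|\nabla u|\leq e$.
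\end{proof}

\subsection{Upper bound for the discrepancy}

\begin{proposition}[Pointwise bound]
\label{P:xi}
On each compact set $K\subset\overline\Omega\cap U$,
\[ \xi\leq\frac{C}{d+\sqrt\ep}. \]
\end{proposition}

\begin{proof}
Let $\zeta$ be a Neumann cutoff for $K$. We work on $\overline\Omega\cap\{\zeta>0\}$, where Lemma \ref{L:apriori} applies. Set
\[ F(s):=W(s)-\ep\lambda s,\qquad p:=\ep|\nabla u|,\qquad P:=\frac{p^2}{2}-F(u)=\ep(\xi+\lambda u), \]
so that $\ep^2\Delta u=F'(u)$ and $p\leq C$. For a constant $A\geq1$, set
\[ G:=1+\frac{(C_0+1)^2-(u-\gamma)^2}{2},\qquad\psi:=\frac{A\ep}{\zeta\,(d+\sqrt\ep)}. \]
Since $1\leq G\leq C$, it suffices to show that $P\leq\psi G$ for some $A$ independent of $\ep$. The constants $C$ below do not depend on $A$. The denominator of $\psi$ is bounded in $C^2$, so
\begin{equation}
\label{E:psi}
\ep\leq\frac{C\psi}{A},\qquad\ep|\nabla\psi|\leq\frac{C\psi^2}{A},\qquad\ep^2|\Delta\psi|\leq\frac{C\psi^3}{A^2}.
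\end{equation}

Suppose that $P-\psi G$ is positive somewhere. As $\psi\to\infty$ when $\zeta\to0$, it attains a positive maximum at some point $x_0$. On $\partial\Omega$, the Neumann condition and its tangential derivative give
\[ \partial_\nu P=-\ep^2\,\nabla_{\nabla u}\nu\cdot\nabla u\leq C,\qquad\partial_\nu(\psi G)=\frac{AG}{\zeta}\geq A. \]
Hence $x_0\in\Omega$ if $A$ is large. At $x_0$ we have $p^2/2>W(u)-C\ep+\psi$. For large $A$, \eqref{E:psi} and \eqref{E:W3} therefore give
\begin{equation}
\label{E:at-max}
2W(u)+\psi\leq p^2\leq C\qquad\text{and}\qquad|F'(u)|\leq Cp\qquad\text{at $x_0$}.
\end{equation}
In particular $\nabla u(x_0)\neq0$, and near $x_0$ we can define
\[ Lf:=\ep^2\Delta f-2F'(u)\,\frac{\nabla u\cdot\nabla f}{|\nabla u|^2}. \]

Let $a:=\ep^2\Hess u(\bn,\bn)$. Then $\nabla u\cdot\nabla P=(a-F'(u))|\nabla u|^2$, and Bochner's formula reads
\[ \ep^2\Delta P=\ep^4|\Hess u|^2-F'(u)^2+\ep^4\Ric(\nabla u,\nabla u). \]
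Thus $LP\geq(a-F'(u))^2-C\ep^2\geq-C\ep^2$. Next, by \eqref{E:W1} and $|u|\leq1+C\ep$,
\[ LG=-p^2+(u-\gamma)F'(u)\leq-p^2+C\ep. \]
Finally, by \eqref{E:psi} and \eqref{E:at-max}, at $x_0$ we have
\[ |L(\psi G)-\psi LG|=|G\,L\psi+2\ep^2\nabla G\cdot\nabla\psi|\leq C\big(\ep^2|\Delta\psi|+\ep|\nabla\psi|\big)\leq\frac{C\psi^2}{A}. \]
Combining these estimates with $p^2\geq\psi$, we find at the maximum point
\[ 0\geq L(P-\psi G)\geq\psi p^2-C\ep\psi-C\ep^2-\frac{C\psi^2}{A}\geq\Big(1-\frac CA\Big)\psi^2. \]
This is impossible for large $A$.
\end{proof}

\section{Density bounds and rectifiability of the limit varifold}
\label{S:rectifiable}

From now on we work along the subsequence of Lemma \ref{L:compact}, and $u$ again denotes the limit.

\subsection{Positivity of the density}

\begin{proposition}[Positive density]
\label{P:density}
\leavevmode
\begin{itemize}
\item[(i)] Let $b\in(0,1)$. If, along a subsequence, $x_i\to x\in\Omega\cap U$ and $|u_i(x_i)|\leq1-b$, then $\Theta_*(\mu,x)>0$.
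\item[(ii)] $\Theta_*(\mu,x)>0$ for every $x\in\spt\mu\cap\Omega$ and for $\mu$-a.e.\ $x\in\partial\Omega\cap U$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply \eqref{E:mono} to $u_i$ with center $x_i$, inside a fixed compact neighborhood of $x$ in $\Omega\cap U$. By Proposition \ref{P:xi} and \eqref{E:Pohozaev}, both integrals in \eqref{E:mono} are at most $C\rho^n$. Hence
\[ \frac{d}{d\rho}\Big(\exp(C\rho)\,\rho^{1-n}m_i(\rho)\Big)\geq-C'. \]
By the gradient bound, $|u_i|\leq1-b/2$ on a ball of radius $b\ep_i/C$ about $x_i$, so $m_i(\ep_i)\geq c\,\ep_i^{n-1}$ with $c>0$ independent of $i$. It follows that $m_i(\rho)\geq\frac c2\rho^{n-1}$ for $\ep_i\leq\rho\leq\rho_0$, with $\rho_0>0$ independent of $i$. In the limit, $\mu(B_\rho(x))\geq\frac c2\rho^{n-1}$ for $\rho\leq\rho_0$.

(ii) Fix $b\in(0,1-\alpha)$ with $c_1b<1$. Suppose that $|u_i|>1-b$ on an open ball $B\subset\Omega\cap U$ for infinitely many $i$. Then Lemma \ref{L:tail} gives $\mu(\phi)\leq c_1b\,\mu(\phi)$ for $0\leq\phi\in C^1_c(B)$, so $\mu(B)=0$. Hence (i) applies at every point of $\spt\mu\cap\Omega$. On the boundary, (F1) shows that $\Hcal^{n-1}(\partial\Omega\cap B_r(x))/\mu(B_r(x))$ has a finite limit for $\mu$-a.e.\ $x$, which gives the claim.
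\end{proof}

\subsection{Vanishing of the discrepancy}

\begin{theorem}[Vanishing of the discrepancy]
\label{T:xi}
We have $\xi_i\to0$ in $L^1_{loc}(\overline\Omega\cap U)$.
\end{theorem}

\begin{proof}
The set $\{|u_i|\leq1-b\}$ has volume at most $C(b)\ep_i$, by the energy bound, and locally $\xi_i\leq C\ep_i^{-1/2}$, by Proposition \ref{P:xi}. On its complement we use $\xi_i\leq e_i$ and Lemma \ref{L:tail}. Thus $\limsup_i\int_K\xi_i^+\leq c_1E_0b$ for every compact $K\subset\overline\Omega\cap U$ and all small $b$. This means that $\xi_i^+\to0$ in $L^1_{loc}(\overline\Omega\cap U)$.

Let $|\xi|\leq\mu$ be any subsequential limit of the measures $h_0^{-1}|\xi_i|\,dv_g\mres\Omega$. It is then also the limit of $-h_0^{-1}\xi_i\,dv_g\mres\Omega$. Fix $x\in U$ and put $m(\rho)=\mu(\varphi_\rho)$. Since $m_i'(\rho)=\mu_i(\partial_\rho\varphi_\rho)\to m'(\rho)$, we can pass to the limit in \eqref{E:mono} by Lemma \ref{L:compact}:
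\[ \rho\,m'(\rho)\geq(n-1-C\rho)\,m(\rho)+|\xi|(\varphi_\rho)-\rho\,|\tau|(\varphi_\rho). \]
Suppose that $|\xi|\neq0$. By (F1) and Proposition \ref{P:density}, we can choose $x$ and $c>0$ with
\[ \Theta_*(\mu,x)>0,\qquad D_\mu|\xi|(x)>2c,\qquad D_\mu|\tau|(x)<\infty. \]
The function $\varphi_\rho$ is an average of indicator functions of balls $B_s(x)$ with $s\leq\rho$. So for small $\rho$ we have $|\xi|(\varphi_\rho)\geq2c\,m(\rho)$ and $|\tau|(\varphi_\rho)=O(m(\rho))$, and hence $\rho\,m'\geq(n-1+c)\,m$. This gives $\mu(B_{\rho/2}(x))\leq m(\rho)=O(\rho^{n-1+c})$, contrary to $\Theta_*(\mu,x)>0$.
\end{proof}

\subsection{Rectifiability and first variation}

\begin{theorem}[Rectifiability]
\label{T:rect}
We have $\|V\|=\mu$ and $\delta V=\tau$, and $V$ is rectifiable.
\end{theorem}

\begin{proof}
Where $\nabla u_i=0$ we have $e_i=|\xi_i|$ and $T_i=|\xi_i|\,\Id$. Elsewhere,
\[ T_i=e_i(\Id-\bn_i\otimes\bn_i)-\xi_i\,\bn_i\otimes\bn_i. \]
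Theorem \ref{T:xi} and Lemma \ref{L:compact} thus give $\|V\|=\mu$ and $\delta V=\tau$. Rectifiability follows from Proposition \ref{P:density} and (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, first part]
Statement (1) follows from Theorems \ref{T:xi} and \ref{T:rect}. Since $\Hcal^{n-1}\mres M\leq\mu$, we have $M\subset\spt\mu$ and $\mu\mres M=\Theta\,\Hcal^{n-1}\mres M$ with $\Theta\geq1$. The formula for $H^T$ is now read off from \eqref{E:tau}. The same equation shows that the singular part of $\delta V$ is $\nu$ times the singular part of $\beta\geq0$. This proves (4).

On a closed ball in $(\Omega\cap U)\setminus\spt\mu$, Proposition \ref{P:density}(i) and Lemma \ref{L:apriori} show that $|u_i|\to1$ uniformly. As $u_i$ is continuous and converges a.e., it converges uniformly to $1$ or to $-1$ there. Proposition \ref{P:density}(i) also shows that, in $\Omega\cap U$, the sets $\{|u_i|\leq1-b\}$ accumulate only on $\spt\mu$. It remains to prove (3) and, to complete (2), that
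\begin{equation}
\label{E:zeros}
\dist(x,\{u_i=0\})\to0\qquad\text{for every $x\in\spt\mu$}.
\end{equation}
Both are proved in the next section.
\end{proof}

\section{Integrality of the limit varifold}
\label{S:integrality}

We need two lemmas, neither of which involves the equation. The first is a form of Allard's strong constancy lemma \cite{Allard86}; we include the usual proof (cf.\ \cite{DDG}).

\begin{lemma}[Strong constancy]
\label{L:constancy}
Let $B\subset\R^m$ be an open ball. Let $f_k$ be smooth functions, bounded in $L^1(B)$, which converge as distributions to a constant $c$. Suppose that $\nabla f_k=\Div A_k+a_k$, where the matrix fields $A_k$ and the vector fields $a_k$ are smooth and tend to $0$ in $L^1(B)$. Then $f_k\to c$ in measure.
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B)$. Then
\[ \nabla\big(\zeta(f_k-c)\big)=\Div(\zeta A_k)+\hat a_k,\qquad\hat a_k:=\zeta a_k-A_k\nabla\zeta+(f_k-c)\nabla\zeta. \]
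The fields $\hat a_k$ are supported in $\spt\zeta$, are bounded in $L^1$, and tend to $0$ as distributions. Taking the divergence and convolving with $\Gamma$, we get
\[ \zeta(f_k-c)=\sum_{j,l}\partial_j\partial_l\big(\Gamma*(\zeta A_k^{jl})\big)+\sum_j(\partial_j\Gamma)*\hat a_k^j. \]
The first sum tends to $0$ in measure by (F4). The second tends to $0$ in $L^1(B)$. Indeed, on $B-B$ the kernel $\partial_j\Gamma$ is the sum of a function with arbitrarily small $L^1$ norm and a function in $C_c^\infty(\R^m)$, and the convolution of the latter with $\hat a_k^j$ tends to $0$ pointwise and boundedly. As $\zeta$ is arbitrary, the lemma follows.
\end{proof}

The second lemma uses an elementary observation. If $\ep_k\to0$ and $D_k$ are functions on a fixed interval, then
\begin{equation}
\label{E:Lip}
|D_k'|\leq C/\ep_k\quad\text{and}\quad\int|D_k|=o(\ep_k)\qquad\Longrightarrow\qquad\sup|D_k|\to0.
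\end{equation}

\begin{lemma}[Counting layers]
\label{L:count}
Let $I$ be a compact interval and $\ep_k\to0$. Suppose that $w_k\in C^2(I)$ satisfy $|w_k|+\ep_k|w_k'|+\ep_k^2|w_k''|\leq C$ and
\begin{equation}
\label{E:1d}
\int_I\Big|\frac{\ep_k(w_k')^2}{2}-\frac{W(w_k)}{\ep_k}\Big|\to0,
\end{equation}
and that at each endpoint of $I$ either $w_k'=0$ or $W(w_k)\to0$. Fix $b\in(0,1)$. Then for large $k$ the function $w_k$ has a finite number $N_k$ of zeros, all simple and interior, and
\[ \int_{\{|w_k|\leq1-b\}}\sqrt{2W(w_k)}\,|w_k'|=N_kh_b. \]
\end{lemma}

\begin{proof}
By \eqref{E:Lip}, $\frac12\ep_k^2(w_k')^2-W(w_k)\to0$ uniformly. So for large $k$ the derivative $w_k'$ does not vanish on $\{|w_k|\leq1-b\}$, and this set contains no endpoint of $I$. It is therefore a finite union of disjoint intervals, each of which is mapped monotonically by $w_k$ onto $[-1+b,1-b]$. Each interval contains one zero and contributes $h_b$ to the integral.
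\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, second part]
Fix a point $x$ at which $V$ blows up to a hyperplane with multiplicity $\Theta\in(0,\infty)$. If $x\in\Omega\setminus M$, we also require that $u$ blow up to a constant. By Theorem \ref{T:rect}, (F2) and (F3), $\mu$-a.e.\ point has these properties. Let $\Ncal$ be the set of odd integers if $x\in M$, of even integers if $x\in\Omega\setminus M$, and of all integers if $x\in\partial\Omega$. We claim that
\begin{equation}
\label{E:claim}
\Theta\in\Ncal\qquad\text{and}\qquad\liminf_{i\to\infty}\dist(x,\{u_i=0\})=0.
\end{equation}

\smallskip
\noindent\emph{Step 1: blow-up.}
Choose coordinates $z=(y,t)\in\R^{n-1}\times\R$, centered and orthonormal at $x$, in which the tangent plane of $V$ is $\{t=0\}$. If $x\in\partial\Omega$, this plane lies in a closed half-space bounded by $T_x\partial\Omega$, so it equals $T_x\partial\Omega$. In that case we take Fermi coordinates, in which $\Omega=\{t>0\}$ and $\partial_t=-\nu$ on $\partial\Omega$. Let $I=[-1,1]$ if $x\in\Omega$ and $I=[0,1]$ if $x\in\partial\Omega$. Let $B$ be the unit ball of $\R^{n-1}$ and $Q=B\times I$.

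If $x\in\Omega$, the blow-up $v$ of $u$ at $x$ is constant for $x\notin M$. For $x\in M$ it is $\pm\sgn t$, by (F3) and the inequality $\Hcal^{n-1}\mres M\leq\mu$.

Take $r_k\to0$ and $i_k\to\infty$. The functions $v_k(z):=u_{i_k}(r_kz)$ solve \eqref{E:AC} with parameters $\tep_k=\ep_{i_k}/r_k$ and $\tilde\lambda_k=r_k\lambda_{i_k}\to0$, for rescaled metrics $g_k$ which converge locally smoothly to the Euclidean metric. Write $\tilde e_k,\tilde\xi_k,\tilde T_k$ for the corresponding quantities. If $i_k$ grows fast enough, then
\begin{itemize}
\item $\tep_k\to0$, and $\tilde\xi_k\to0$ in $L^1(Q)$, by Theorem \ref{T:xi};
\item the varifolds and the measures associated with $v_k$ converge to the plane $\{t=0\}$ with multiplicity $\Theta$;
\item $v_k\to v$ in $L^1(Q)$, if $x\in\Omega$.
\end{itemize}
In particular, $\tilde e_k$ is bounded in $L^1$ on bounded sets. The ratio $|\partial_yv_k|^2/|\partial_zv_k|^2$ is a continuous function of the plane $\ker dv_k$ which vanishes at the plane $\{t=0\}$. So the second item gives
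\begin{equation}
\label{E:tilt}
\int_Q\tep_k|\partial_yv_k|^2\to0,\qquad\int_{Q\cap\{|t|\geq1/2\}}\tilde e_k\to0.
\end{equation}
Hence $\tilde e_k$ and $\tilde\xi_k$ differ from $\frac12\tep_k(\partial_tv_k)^2\pm W(v_k)/\tep_k$ by $o(1)$ in $L^1(Q)$. Since $(a-a')^2\leq|a^2-a'^2|$ for $a,a'\geq0$, we conclude that in $L^1(Q)$
\begin{equation}
\label{E:vertical}
\frac{\tep_k(\partial_tv_k)^2}{2}-\frac{W(v_k)}{\tep_k}\to0,\qquad\tilde e_k-\sqrt{2W(v_k)}\,|\partial_tv_k|\to0.
\end{equation}

\smallskip
\noindent\emph{Step 2: almost every vertical line carries the same energy.}
Let $\chi(t)=\varphi(|t|)$ and
\[ f_k(y):=\int_I\chi(t)\,\tilde e_k(y,t)\,dt. \]
These functions are bounded in $L^1(B)$ and converge as distributions to $h_0\Theta$. Let $(S_k)^l_j$ be the components of the endomorphism $\sqrt{\det g_k}\,(\tilde T_k-\tilde\lambda_kv_k\Id)$. They are bounded in $L^1(Q)$. By \eqref{E:tilt} and the Cauchy--Schwarz inequality,
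\[ (R_k)^l_j:=(S_k)^l_j-\tilde e_k\delta^l_j\to0\quad\text{in $L^1(Q)$}\qquad\text{for $j\leq n-1$ and $l\leq n$}. \]
For $j\leq n-1$ and $\phi\in C_c^\infty(B)$, the field $X=\phi(y)\chi(t)\,\partial_{y_j}$ is tangent to the boundary, if there is one. So \eqref{E:Pohozaev} has no boundary term and becomes
\[ \int_Bf_k\,\partial_j\phi\,dy+\int_Q\Big(\sum_{l<n}\chi\,(R_k)^l_j\,\partial_l\phi+\big(\chi'(R_k)^n_j+\chi\,\langle S_k,\nabla^{g_k}\partial_{y_j}\rangle\big)\phi\Big)dz=0. \]
Here $\nabla^{g_k}\partial_{y_j}\to0$ uniformly on $Q$. After integration in $t$, this says that $\nabla f_k=\Div A_k+a_k$ with smooth $A_k,a_k\to0$ in $L^1(B)$. By Lemma \ref{L:constancy}, $f_k\to h_0\Theta$ in measure.

We now use \eqref{E:tilt}, \eqref{E:vertical} and Fubini's theorem, and pass to a subsequence. For a.e.\ $y\in B$, the functions $w_k:=v_k(y,\cdot)$ then satisfy \eqref{E:1d} with parameter $\tep_k$, as well as
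\begin{equation}
\label{E:line}
\int_I\sqrt{2W(w_k)}\,|w_k'|\to h_0\Theta,\qquad\int_{I\cap\{|t|\geq1/2\}}\frac{W(w_k)}{\tep_k}\to0,
\end{equation}
and $w_k\to v$ in $L^1(I)$ if $x\in\Omega$. We call such $y$ \emph{good}.

\smallskip
\noindent\emph{Step 3: counting.}
Let $y$ be good. The pointwise bounds required in Lemma \ref{L:count} hold by Lemma \ref{L:apriori} and scaling. By \eqref{E:line} and \eqref{E:Lip}, $W(w_k)\to0$ uniformly on $I\cap\{|t|\geq\frac12\}$. If $x\in\partial\Omega$, the Neumann condition gives $w_k'(0)=0$. So Lemma \ref{L:count} applies in both cases. If $x\in\Omega$, then for large $k$ the function $w_k$ has a constant sign on each of $[-1,-\frac12]$ and $[\frac12,1]$, which must be the sign of $v$ there. Its zeros being simple, we get $N_k\in\Ncal$ for large $k$.

Fix $b\in(0,1-\alpha)$. Apply Lemma \ref{L:tail} to $v_k$, with a fixed cutoff equal to $1$ on $Q$. Together with \eqref{E:vertical}, it gives
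\[ \limsup_{k\to\infty}\int_{Q\cap\{|v_k|>1-b\}}\sqrt{2W(v_k)}\,|\partial_tv_k|\leq Cb, \]
where $C$ may depend on $\Theta$ but not on $b$. By Fatou's lemma, there is a good $y$ for which
\[ \liminf_{k\to\infty}\int_{\{|w_k|>1-b\}}\sqrt{2W(w_k)}\,|w_k'|\leq Cb. \]
For this $y$, Lemma \ref{L:count} and \eqref{E:line} yield
\[ \liminf_{k\to\infty}|h_0\Theta-N_kh_b|\leq Cb. \]
Thus $\dist(h_0\Theta/h_b,\Ncal)\leq Cb/h_b$, and letting $b\to0$ we obtain $\Theta\in\Ncal$. Moreover, if $Cb<h_0\Theta$, then $N_k\geq1$ for infinitely many $k$, so $v_k$ has a zero in $Q$ for these $k$. This proves \eqref{E:claim}.

\smallskip
By Proposition \ref{P:density}(ii) and (F1), the $\mu$-null subsets of $\spt\mu\cap\Omega$ are $\Hcal^{n-1}$-null. Hence \eqref{E:claim} gives (3). Finally, if \eqref{E:zeros} failed, some subsequence of $(u_i)$ would have no zeros in a fixed open ball of positive $\mu$-measure. This contradicts \eqref{E:claim}, applied to that subsequence, which has the same limits. So (2) holds as well.
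\end{proof}

\end{document}
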